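\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{{\boldsymbol G}}
\newcommand{\Om}{\mathcal{O}_{\mu}}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{ext}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex
\vrule height 0.12ex depth 0pt width 1.2ex}}

\begin{document}

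\title[Cauchy Fluxes and Half-Space Cuts]
{Cauchy Fluxes, Half-Space Cuts\\ and Extended Divergence-Measure Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Irving and Torres that Cauchy
fluxes are exactly the normal traces of extended divergence-measure fields.
The hypotheses are unchanged, and the flux is recovered on every Borel subset
of the boundary of every admissible open set. The proof is an induction on the
degree of a polynomial test function. The balance law is the Gauss-Green
formula in degree zero, and cutting the set with a moving half-space raises the
degree by one. The field equation, the recovery of the flux and the uniqueness
of the field all follow from the resulting identity. Neither disintegration of
measures, nor a coarea formula, nor approximation by unions of cubes is needed.
\end{abstract}
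\maketitle

\section{Introduction}

An extended divergence-measure field on an open set $\Omega\subset\R^n$ is a
finite vector-valued measure $\FF=(F_1,\cdots,F_n)$ such that $\dv\FF$ is again
a finite measure. Chen \& Frid \cite{CF1,CF2} studied these fields, first in
the bounded case, in connection with hyperbolic conservation laws. The normal
trace of $\FF$ on the boundary of an open set is defined through the
Gauss-Green formula. It is a distribution, and need not be a measure; see
\cite{S09,Irving}.

In continuum physics one starts from the fluxes, and the field has to be found.
One postulates a balance law
\begin{equation}\label{eq:introbalance}
\F_U(\partial U)=\sigma(U)\qquad\text{for open sets }U\Subset\Omega,
\end{equation}
where $\sigma$ is the production of some quantity and $\F_U(S)$ is its flux
through a part $S$ of $\partial U$. Cauchy \cite{Cauchy} showed that, if the
production is bounded and the flux has a continuous density depending on
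position and normal, then this density is linear in the normal. His hypotheses
have since been weakened many times (see \S\ref{sec:connections}). Chen, Irving
\& Torres \cite{CIT} gave three axioms on $\F$, namely additivity, localization
and an upper bound, and proved that the fluxes satisfying them and
\eqref{eq:introbalance} are exactly the normal traces of extended
divergence-measure fields. Their proof occupies \S7--\S9 of \cite{CIT} and
relies on the theory of normal traces developed in \S2--\S5 of that paper.

In this paper, we prove the same theorem by a short argument that uses only
textbook measure theory. We aim directly at the identity
\begin{equation}\label{eq:introGG}
\int_{\partial U}\phi\,\dd\F_U=\int_U\phi\,\dd\sigma-\int_U\nabla\phi\cdot\dd\FF,
\end{equation}
where $F_j$ is the integral in $t$ of the fluxes through the hyperplanes
$\{x_j=t\}$. For $\phi=1$, this is \eqref{eq:introbalance}. Suppose that it
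holds for one function $\phi$ and for \emph{all} admissible sets. Apply it to
$U\cap\{x_j>t\}$ and integrate in $t$. Up to an additive constant, the
indicator of the half-space integrates to $x_j$, while the new flat face
contributes $\int_U\phi\,\dd F_j$. This is the extra term in the Leibniz rule,
so we obtain \eqref{eq:introGG} for $x_j\phi$. Hence \eqref{eq:introGG} holds
for polynomials, and then for all $C^1$ functions. Since only one cut is made
at a time, the only geometric fact required is that, for almost every $t$, no
flux is concentrated where the hyperplane meets $\partial U$.

The paper is organized as follows. In \S\ref{sec:prelim}, we introduce
admissible sets and normal traces. In \S\ref{sec:main}, we discuss earlier
work, state the main theorem (Theorem \ref{thm:main}) and prove its converse
part. The effect of one cut is computed in \S\ref{sec:cut}, and the induction
is carried out in \S\ref{sec:recovery}. In \S\ref{sec:GG}, which is not needed
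for the main theorem, we note that the Gauss-Green formula of \cite{CIT} on
almost every open set also follows from \S\ref{sec:prelim}.

\section{Admissible Sets and Normal Traces}\label{sec:prelim}

\subsection{Notation and standard facts}

Let $\Omega\subset\R^n$ be any open set. All measures other than Lebesgue
measure are finite Borel measures, extended by zero to $\R^n$, and $\mu$ always
denotes a non-negative measure on $\Omega$. We write $|\lambda|$ for the total
variation of a measure $\lambda$, and $\lambda\res E$ for its restriction to
$E$. The notation $U\Subset\Omega$ means that $\overline U$ is a compact subset
of $\Omega$. We set $E^{\rm c}=\R^n\setminus E$ and
$\dist(x,\varnothing)=\infty$, and ``\textit{a.e.}~$t$'' refers to Lebesgue
measure.

Besides the theorems of Fubini and Riesz, we use four standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{f:leb} (Lebesgue's theorem on monotone functions.) Let
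$g\colon\R^n\to\R$ be continuous, and let $E$ be a Borel set. Then the
derivative of $t\mapsto\mu(E\cap\{g\le t\})$,
\begin{equation}\label{eq:m}
m_E(t):=\lim_{\eps\searrow0}\frac1\eps\,\mu\big(E\cap\{t<g\le t+\eps\}\big),
\end{equation}
exists and is finite for \textit{a.e.}~$t$, and
$\int_\R m_E(t)\,\dd t\le\mu(E)$.

\item\label{f:dyn} (Dynkin's lemma.) A class of subsets of $\Omega$ that
contains the open sets, and is closed under proper differences and increasing
countable unions, contains the Borel sets. In particular, a measure is
determined by its values on open sets.

\item\label{f:weak} (Weak${}^*$ compactness.) A sequence of non-negative
measures $\beta_k$ with bounded masses, concentrated on a fixed compact set,
has a subsequence that converges weakly${}^*$, that is, against all continuous
functions. Along it, the limit $\beta$ satisfies
$\beta(A)\le\liminf_k\beta_k(A)$ for every open set $A$.

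\item\label{f:wei} (Weierstrass's theorem.) For $\phi\in C^1(\R^n)$ and a
compact set $K$, there are polynomials $p_k$ such that $p_k\to\phi$ and
$\nabla p_k\to\nabla\phi$ uniformly on $K$.
\end{enumerate}

\subsection{Admissible sets}

The inner boundary layer of an open set $U$ is
\[
L_\eps(U):=\{x\in U:\dist(x,\partial U)<\eps\}
=\{x\in U:\dist(x,U^{\rm c})<\eps\}.
\]

\begin{definition}\label{def:adm}
An open set $U\Subset\Omega$ is \emph{admissible}, written $U\in\Om$, if
\[
\liminf_{\eps\searrow0}\frac1\eps\,\mu(L_\eps(U))<\infty.
\]
A \emph{layer limit} of $U$ is a weak${}^*$ limit of
$\eps_k^{-1}\mu\res L_{\eps_k}(U)$ along some sequence $\eps_k\searrow0$.
\end{definition}

By \ref{f:weak}, an open set $U\Subset\Omega$ is admissible if and only if it
has a layer limit. The empty set is admissible.

\begin{lemma}\label{lem:exhaust}
The following statements hold{\rm:}
\begin{enumerate}[label=\rm(\roman*)]
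\item If $g\colon\R^n\to\R$ is $1$-Lipschitz and $\{g>t\}\Subset\Omega$ for all
$t>0$, then $\{g>t\}\in\Om$ for a.e.~$t>0$.
\item Every open set $A\subset\Omega$ is the union of an increasing sequence in
$\Om$. Consequently, a measure on $\Omega$ is determined by its values on
$\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_\eps(\{g>t\})\subset\{t<g\le t+\eps\}$, statement (i) follows from
\ref{f:leb}. For (ii), apply (i) to
$g(x)=\min\{\dist(x,A^{\rm c}),(1+|x|)^{-1}\}$ and let $t\searrow0$ along a
sequence avoiding the exceptional set. The last assertion follows from
\ref{f:dyn}.
\end{proof}

\subsection{Divergence-measure fields and their traces}

As in \cite{CIT}, the signs correspond to the interior normal.

\begin{definition}\label{def:trace}
The space $\DM(\Omega)$ consists of the finite $\R^n$-valued measures $\FF$ on
$\Omega$ whose distributional divergence in $\Omega$ is a finite measure. For
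such a field and an open set $U\Subset\Omega$, the \emph{normal trace} is the
functional
\begin{equation}\label{eq:trace}
\langle\FF\cdot\nu,\phi\rangle_{\partial U}
:=-\int_U\nabla\phi\cdot\dd\FF-\int_U\phi\,\dd(\dv\FF),
\qquad\phi\in C^1_{\rm c}(\Omega).
\end{equation}
When it is given by a measure on $\Omega$, that measure is written
$(\FF\cdot\nu)_{\partial U}$.
\end{definition}

The expression \eqref{eq:trace} vanishes if $\phi$ is supported in $U$ or in
$\Omega\setminus\overline U$. Hence the measure $(\FF\cdot\nu)_{\partial U}$,
when it exists, is concentrated on $\partial U$. Taking $\phi=1$ near
$\overline U$ gives
\begin{equation}\label{eq:mass}
(\FF\cdot\nu)_{\partial U}(\partial U)=-(\dv\FF)(U).
\end{equation}
The next lemma is a form of a criterion of \v{S}ilhav\'y
\cite[Theorem 2.4]{S09}. In Theorem \ref{thm:main}, it is needed only for the
converse part.

\begin{lemma}\label{lem:trace}
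Let $\FF\in\DM(\Omega)$ satisfy $|\FF|\le\mu$, and let $U\in\Om$. Then the
normal trace on $\partial U$ is a measure, and
$|(\FF\cdot\nu)_{\partial U}|\le\alpha$ for every layer limit $\alpha$ of $U$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a layer limit along $\eps_k$, and let
$d=\dist(\cdot,U^{\rm c})$. Mollifying the function
$\min\{1,(d-2r)^+/(\eps_k-4r)\}$ at a sufficiently small scale $r=r_k$, we
obtain $\eta_k\in C^\infty_{\rm c}(U)$ with
\[
0\le\eta_k\le1,\qquad\eta_k\to\one_U\ \text{pointwise},\qquad
|\nabla\eta_k|\le\frac{1+1/k}{\eps_k}\,\one_{L_{\eps_k}(U)}.
\]
For $\phi\in C^1_{\rm c}(\Omega)$, test $\dv\FF$ with $\eta_k\phi$. By
dominated convergence,
\begin{equation}\label{eq:cutoff}
\langle\FF\cdot\nu,\phi\rangle_{\partial U}
=\lim_{k\to\infty}\int\phi\,\nabla\eta_k\cdot\dd\FF.
\end{equation}
Thus $|\langle\FF\cdot\nu,\phi\rangle_{\partial U}|\le\int|\phi|\,\dd\alpha$,
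and the Riesz theorem gives both claims.
\end{proof}

\section{Cauchy Flux I: Earlier Work and the Main Theorem}\label{sec:main}

\subsection{Connections to earlier work}\label{sec:connections}

After Noll's axiomatic treatment \cite{Noll}, Gurtin \& Martins \cite{GM} took
the flux, viewed as a set function, as the primitive object. Ziemer
\cite{Ziemer} extended their theory to sets of finite perimeter. Unbounded
fields were treated by \v{S}ilhav\'y \cite{S91}, and integrable fields with
measure divergence by Degiovanni, Marzocchi \& Musesti \cite{DMM}; see also
\cite{CTZ,CCT}. For measure-valued fields, \v{S}ilhav\'y \cite{S08} obtained a
correspondence with fluxes defined on almost every translate of a planar
surface. The formulation on open sets considered here is that of \cite{CIT}.
Irving \& Sharif \cite{IS} have recently compared its admissibility condition
with that of \cite{S91,DMM}.

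The only previous proof of Theorem \ref{thm:main} known to us is the original
one. It shows that almost every cube carries no flux on its faces of
codimension two, constructs $\FF$, and computes $\dv\FF$ by mollification. It
then identifies the flux with the normal trace successively on hyperplanes, on
cubes, on finite unions of cubes and, by approximation from within, on
admissible sets. The identification on hyperplanes and the uniqueness of $\FF$
rest on a coarea formula for normal traces \cite[Theorem 4.1]{CIT}, which is
obtained by disintegration.

We keep several ingredients of that proof, and prove each of them again. These
are the countable additivity of the flux \cite[Lemma 7.1]{CIT}, the inclusion
for the boundary layer of an intersection \cite[Lemmas 7.2--7.3]{CIT}, and the
definition of $F_j$ by integrating fluxes through parallel hyperplanes
\cite[Lemmas 7.6 and 7.14, Theorem 8.1]{CIT}. The last of these was used
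earlier for integrable fields; see \cite{DMM,CCT}. Lemma \ref{lem:edge} is a
half-space version of an estimate in the proof of \cite[Theorem 9.1]{CIT}.

The remaining steps are replaced by the induction in Theorem \ref{thm:GG},
which we have not seen applied to Cauchy fluxes. It has familiar relatives. The
aim of passing directly from an integral balance law to its weak form is that
of Antman \& Osborn \cite{AO}. Formula \eqref{eq:cut} is the analogue for
fluxes of the slicing formula for normal currents \cite[4.2.1]{Federer}. The
passage from a Leibniz rule to polynomials and then to $C^1$ functions is the
usual way of showing that a derivation is a vector field.

\subsection{The axioms and the statement of the main theorem}

The following is \cite[Definition 6.4]{CIT}.

\begin{definition}\label{def:flux}
Let $\sigma$ be a finite signed measure and $\mu$ a finite non-negative measure
on $\Omega$. A \emph{Cauchy flux} with production $\sigma$ and majorant $\mu$
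assigns a real number $\F_U(S)$ to each open set $U\Subset\Omega$ and Borel set
$S\subset\partial U$, in such a way that
\begin{equation}\label{eq:balance}
\F_U(\partial U)=\sigma(U)\qquad\text{for every open set }U\Subset\Omega,
\end{equation}
and the following hold for all $U,V\in\Om${\rm:}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{a:add} $\F_U(S\cup T)=\F_U(S)+\F_U(T)$ for disjoint Borel sets
$S,T\subset\partial U$.
\item\label{a:loc} $\F_U(A\cap\partial U)=\F_V(A\cap\partial V)$ whenever
$A\subset\Omega$ is open and $A\cap U=A\cap V$.
\item\label{a:bound} $|\F_U(S)|\le\alpha(S)$ for every Borel set
$S\subset\partial U$ and every layer limit $\alpha$ of $U$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{CIT}, the limits in \ref{a:bound} are formed with
$U\setminus\overline{U^\eps}$ in place of $L_\eps(U)$, where
$U^\eps=\{x\in U:\dist(x,\partial U)>\eps\}$. This gives the same axiom.
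Indeed,
\[
U\setminus\overline{U^{\delta_k}}\subset L_{\eps_k}(U)
\subset U\setminus\overline{U^{\eps_k}}
\qquad\text{for }\delta_k=\tfrac{k}{k+1}\,\eps_k,
\]
so, by \ref{f:weak}, every limit of either kind dominates a limit of the other
kind.
\end{remark}

\begin{theorem}[Chen, Irving \& Torres {\cite[Theorem 6.6]{CIT}}]\label{thm:main}
For every Cauchy flux $\F$ with production $\sigma$ and majorant $\mu$, there
is exactly one field $\FF\in\DM(\Omega)$ such that, for every $U\in\Om$, the
normal trace on $\partial U$ is a measure and
\begin{equation}\label{eq:recovery}
\F_U(S)=(\FF\cdot\nu)_{\partial U}(S)
\qquad\text{for every Borel set }S\subset\partial U.
\end{equation}
This field satisfies
\begin{equation}\label{eq:div}
-\dv\FF=\sigma\qquad\text{in }\Omega.
\end{equation}
Conversely, the normal traces of any $\FF\in\DM(\Omega)$ define a Cauchy flux
with production $\sigma=-\dv\FF$ and majorant $\mu=|\FF|$, or indeed any
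$\mu\ge|\FF|$.
\end{theorem}

We settle the converse at once. The direct part is proved in
\S\ref{sec:cut}--\S\ref{sec:recovery}.

\begin{proof}[Proof of the converse part]
Define $\F_U$ by \eqref{eq:recovery} whenever the trace on $\partial U$ is a
measure. By Lemma \ref{lem:trace}, this covers every $U\in\Om$. For the other
open sets $U\Subset\Omega$, put $\F_U(\partial U)=-(\dv\FF)(U)$; the axioms
place no condition on the remaining values. Then \eqref{eq:balance} follows
from \eqref{eq:mass}, and \ref{a:add} and \ref{a:bound} follow from Lemma
\ref{lem:trace}. If $A\cap U=A\cap V$, then \eqref{eq:trace} takes the same
value for $U$ and $V$ when $\phi\in C^1_{\rm c}(A)$. The two trace measures
therefore agree on $A$, which gives \ref{a:loc}.
\end{proof}

\section{Cauchy Flux II: Cutting with a Half-Space}\label{sec:cut}

In this section and the next, $\F$ is a Cauchy flux with production $\sigma$
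and majorant $\mu$. For $U\in\Om$ and a Borel set $B\subset\R^n$, we write
$\F_U(B):=\F_U(B\cap\partial U)$. We first express the axioms in terms of
measures.

\begin{lemma}\label{lem:measure}
For $U\in\Om$, the set function $\F_U$ is a signed measure, and
$|\F_U|\le\alpha$ for every layer limit $\alpha$ of $U$. Moreover, if
$U,V\in\Om$ and $A\subset\R^n$ is open, then
\begin{equation}\label{eq:local}
A\cap U=A\cap V\quad\Longrightarrow\quad\F_U\res A=\F_V\res A.
\end{equation}
\end{lemma}

\begin{proof}
A finitely additive set function dominated by a finite measure is countably
additive, and its total variation has the same bound. So the first claim
follows from \ref{a:add} and \ref{a:bound}. By \ref{a:loc}, the measures $\F_U$
and $\F_V$ agree on all open subsets of $A\cap\Omega$. Both are concentrated on
$\Omega$, so \eqref{eq:local} follows from \ref{f:dyn}.
\end{proof}

Now fix a unit vector $e$, and set
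\[
H_t=\{x\in\R^n:e\cdot x>t\},\qquad P_t=\{x\in\R^n:e\cdot x=t\}.
\]
From here on, $m_E$ is the function \eqref{eq:m} for $g(x)=e\cdot x$. The next
lemma bounds the flux through the flat face of $U\cap H_t$, and shows that the
edge of this face carries no flux.

\begin{lemma}\label{lem:edge}
Let $U\in\Om$. Then, for a.e.~$t$, we have $U\cap H_t\in\Om$ and
\begin{equation}\label{eq:edge}
|\F_{U\cap H_t}|(P_t)\le m_U(t),\qquad|\F_{U\cap H_t}|(P_t\setminus U)=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a layer limit $\alpha$ of $U$, attained along $\eps_k\searrow0$, and
compact sets $\varnothing=K_0\subset K_1\subset\cdots$ with union $U$. For
\textit{a.e.}~$t$, all the limits $m_{U\setminus K_i}(t)$ exist and are finite,
and
\begin{equation}\label{eq:good}
\inf_i m_{U\setminus K_i}(t)=0,\qquad\alpha(P_t)=0.
\end{equation}
The first equality holds because
$\int m_{U\setminus K_i}\,\dd t\le\mu(U\setminus K_i)\to0$, and the second
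because the hyperplanes $P_t$ are disjoint. Fix such a $t$.

A point within distance $\eps$ of $(U\cap H_t)^{\rm c}$ is within distance
$\eps$ of $U^{\rm c}$ or of $H_t^{\rm c}$. Hence
\[
\frac1{\eps_k}\,\mu\res L_{\eps_k}(U\cap H_t)
\le\frac1{\eps_k}\,\mu\res L_{\eps_k}(U)+\beta_k,
\qquad
\beta_k:=\frac1{\eps_k}\,\mu\res\big(U\cap\{t<e\cdot x\le t+\eps_k\}\big).
\]
The masses of $\beta_k$ converge to $m_U(t)<\infty$, so all three sequences are
bounded. In particular, $U\cap H_t\in\Om$. Pass to a subsequence along which
the left-hand side converges weakly${}^*$, and $\beta_k$ converges
weakly${}^*$ to some $\beta$. Then $U\cap H_t$ has a layer limit that is at
most $\alpha+\beta$, so $|\F_{U\cap H_t}|\le\alpha+\beta$. Since
$\alpha(P_t)=0$ and $K_i^{\rm c}$ is open,
\[
|\F_{U\cap H_t}|(P_t\setminus K_i)\le\beta(K_i^{\rm c})
\le\liminf_{k\to\infty}\beta_k(K_i^{\rm c})=m_{U\setminus K_i}(t).
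\]
The case $i=0$ is the first claim in \eqref{eq:edge}. The second follows from
\eqref{eq:good}, because $P_t\setminus U\subset P_t\setminus K_i$ for every
$i$.
\end{proof}

Thus the flux of $U\cap H_t$ has just two parts, and we now check that the part
on the flat face comes from a measure independent of $U$.

\begin{lemma}\label{lem:cut}
There are signed measures $\lambda_t$, $t\in\R$, concentrated on
$\Omega\cap P_t$, such that $|\lambda_t|(\Omega)\le m_\Omega(t)$ for a.e.~$t$
and, for each $U\in\Om$,
\begin{equation}\label{eq:cut}
\F_{U\cap H_t}=\F_U\res H_t+\lambda_t\res U\qquad\text{for a.e.~}t.
\end{equation}
The exceptional set in \eqref{eq:cut} may depend on $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exhaust}, choose $W_i\in\Om$ increasing to $\Omega$. Suppose
that $m_\Omega(t)$ exists and is finite, and that the conclusion of Lemma
\ref{lem:edge} holds at $t$ for every $W_i$. The measures
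\[
\lambda_t^i:=\F_{W_i\cap H_t}\res(P_t\cap W_i)
\]
have total variation at most $m_\Omega(t)$. They satisfy
$\lambda_t^{i+1}\res W_i=\lambda_t^i$, by \eqref{eq:local} with $A=W_i$. Hence
they converge in total variation to a measure $\lambda_t$ with
$\lambda_t\res W_i=\lambda_t^i$ and $|\lambda_t|(\Omega)\le m_\Omega(t)$. For
the remaining $t$, which form a null set, put $\lambda_t=0$.

Let $U\in\Om$. By compactness, $U\subset W_i$ for some $i$. Take $t$ as above
for which the conclusion of Lemma \ref{lem:edge} also holds for $U$. The
measure $\F_{U\cap H_t}$ is concentrated on $\overline{H_t}$, which is the
disjoint union of $H_t$, $P_t\cap U$ and $P_t\setminus U$. On $H_t$, it equals
$\F_U$, by \eqref{eq:local} with $A=H_t$. On $P_t\cap U$, it equals
$\F_{W_i\cap H_t}$, and hence $\lambda_t$, by \eqref{eq:local} with $A=U$. On
$P_t\setminus U$, it vanishes by \eqref{eq:edge}.
\end{proof}

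\section{Cauchy Flux III: Construction of the Field and Recovery of the Flux}
\label{sec:recovery}

\subsection{Construction of the field}

We integrate \eqref{eq:cut} in $t$, using the identity
\begin{equation}\label{eq:cake}
\int_{-R}^R\one_{H_t}(x)\,\dd t=e\cdot x+R\qquad\text{for }|x|<R.
\end{equation}

\begin{lemma}\label{lem:field}
The formula $F_e(B):=\int_\R\lambda_t(B)\,\dd t$ defines a finite signed
measure on $\Omega$. If $U\in\Om$, $\overline U\subset\{|x|<R\}$ and
$\phi\in C(\R^n)$, then
\begin{equation}\label{eq:integrated}
\int_{-R}^R\Big(\int\phi\,\dd\F_{U\cap H_t}\Big)\dd t
=\int(e\cdot x+R)\,\phi\,\dd\F_U+\int_U\phi\,\dd F_e.
\end{equation}
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:cut} on $\R^n$ and use the balance law \eqref{eq:balance}.
For $U\in\Om$, this gives
\[
\lambda_t(U)=\sigma(U\cap H_t)-\F_U(H_t)\qquad\text{for \textit{a.e.}~}t.
\]
The right-hand side is a difference of monotone functions of $t$. Hence
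$t\mapsto\lambda_t(B)$ is Lebesgue measurable for $B\in\Om$, then for open
$B\subset\Omega$ by Lemma \ref{lem:exhaust}, and then for Borel
$B\subset\Omega$ by \ref{f:dyn}. Since $|\lambda_t|(\Omega)\le m_\Omega(t)$ and
$m_\Omega$ is integrable, dominated convergence shows that $F_e$ is a finite
signed measure. Uniform approximation of $\one_U\phi$ by simple functions gives
\[
\int_U\phi\,\dd F_e=\int_\R\Big(\int_U\phi\,\dd\lambda_t\Big)\dd t,
\]
and the inner integral vanishes for $|t|\ge R$. Now integrate $\phi$ against
\eqref{eq:cut} and then over $t\in(-R,R)$. Fubini's theorem and
\eqref{eq:cake}, applied to the term $\F_U\res H_t$, yield
\eqref{eq:integrated}.
\end{proof}

With $e_1,\cdots,e_n$ the standard basis, we define
\[
\FF:=(F_1,\cdots,F_n),\qquad F_j:=F_{e_j}.
\]

\subsection{Recovery of the flux}

At this point, $\FF$ is known only to be a finite vector-valued measure.

\begin{theorem}\label{thm:GG}
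For every $U\in\Om$ and every $\phi\in C^1(\R^n)$,
\begin{equation}\label{eq:GG}
\int\phi\,\dd\F_U=\int_U\phi\,\dd\sigma-\int_U\nabla\phi\cdot\dd\FF.
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ be the vector space of those $\phi\in C^1(\R^n)$ for which
\eqref{eq:GG} holds for all $U\in\Om$. By the balance law, $1\in X$. We claim
that $x_j\phi\in X$ whenever $\phi\in X$ and $1\le j\le n$.

Fix $U\in\Om$ and $R$ with $\overline U\subset\{|x|<R\}$, and take $e=e_j$. For
\textit{a.e.}~$t$, the set $U\cap H_t$ is admissible by Lemma \ref{lem:edge}.
Since $\phi\in X$,
\[
\int\phi\,\dd\F_{U\cap H_t}
=\int_{U\cap H_t}\phi\,\dd\sigma-\int_{U\cap H_t}\nabla\phi\cdot\dd\FF.
\]
Integrate over $t\in(-R,R)$, using \eqref{eq:integrated} on the left, and
Fubini's theorem with \eqref{eq:cake} on the right:
\[
\int(x_j+R)\,\phi\,\dd\F_U+\int_U\phi\,\dd F_j
=\int_U(x_j+R)\,\phi\,\dd\sigma-\int_U(x_j+R)\,\nabla\phi\cdot\dd\FF.
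\]
The terms containing $R$ cancel, because $\phi\in X$. Since
$\nabla(x_j\phi)=x_j\nabla\phi+\phi\,e_j$, what remains is \eqref{eq:GG} for
$x_j\phi$. This proves the claim.

It follows that $X$ contains all polynomials. For fixed $U$, the three
integrals in \eqref{eq:GG} are taken against finite measures on the compact set
$\overline U$. Therefore $X=C^1(\R^n)$ by \ref{f:wei}.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem \ref{thm:main}]
There are three assertions.

\smallskip
{\bf 1}. \emph{The field equation.} Given $\phi\in C^1_{\rm c}(\Omega)$, Lemma
\ref{lem:exhaust} provides $U\in\Om$ containing the support of $\phi$. Then
$\phi=0$ on $\partial U$, and \eqref{eq:GG} reads
$\int\phi\,\dd\sigma=\int\nabla\phi\cdot\dd\FF$. Hence \eqref{eq:div} holds and
$\FF\in\DM(\Omega)$.

\smallskip
{\bf 2}. \emph{Recovery.} By \eqref{eq:div}, the right-hand side of
\eqref{eq:GG} equals $\langle\FF\cdot\nu,\phi\rangle_{\partial U}$ for all
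$U\in\Om$ and $\phi\in C^1_{\rm c}(\Omega)$. So the normal trace is the measure
$\F_U$, which is \eqref{eq:recovery}.

\smallskip
{\bf 3}. \emph{Uniqueness.} Let $\GG=(G_1,\cdots,G_n)$ be the difference of two
fields in $\DM(\Omega)$ satisfying \eqref{eq:recovery}. Its normal trace
vanishes for every $U\in\Om$. Taking $\phi=1$ near $\overline U$ in
\eqref{eq:trace} gives $(\dv\GG)(U)=0$, so $\dv\GG=0$ by Lemma
\ref{lem:exhaust}. Taking next $\phi=x_j$ near $\overline U$ gives $G_j(U)=0$,
so $\GG=0$ by the same lemma.
\end{proof}

\begin{remark}
The proof uses the balance law only on admissible sets. On any other open set
$U\Subset\Omega$, \eqref{eq:balance} and \eqref{eq:div} give the global
recovery of \cite{CIT}: we have
$\F_U(\partial U)=\langle\FF\cdot\nu,\phi\rangle_{\partial U}$ whenever
$\phi\in C^1_{\rm c}(\Omega)$ equals $1$ near $\overline U$.
\end{remark}

\subsection{A consequence of the construction}

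Identity \eqref{eq:integrated} also gives Cauchy's linearity in the normal and
a formula for the field. The formula is the scalar form of Signorini's mean
stress theorem (see \cite{Gurtin}).

\begin{corollary}\label{cor:moment}
For every $U\in\Om$,
\begin{equation}\label{eq:moment}
\FF(U)=\int_Ux\,\dd\sigma-\int_{\partial U}x\,\dd\F_U.
\end{equation}
Moreover, $F_e=e\cdot\FF$ for every unit vector $e$, and $|\FF|\le\mu$.
\end{corollary}

\begin{proof}
Take $\phi=1$ in \eqref{eq:integrated}. By \eqref{eq:balance} and
\eqref{eq:cake}, the left-hand side equals $\int_U(e\cdot x+R)\,\dd\sigma$. The
terms containing $R$ cancel, so $F_e(U)$ is the scalar product of $e$ with the
right-hand side of \eqref{eq:moment}. This gives \eqref{eq:moment} and, by
Lemma \ref{lem:exhaust}, $F_e=e\cdot\FF$.

By \eqref{eq:edge} and \eqref{eq:cut}, $|\lambda_t(U)|\le m_U(t)$ for
\textit{a.e.}~$t$. Hence $|e\cdot\FF(U)|\le\mu(U)$ for every $e$, that is,
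$|\FF(U)|\le\mu(U)$. This inequality passes to open sets by Lemma
\ref{lem:exhaust}, and to Borel sets by the outer regularity of $|\FF|+\mu$.
Thus $|\FF|\le\mu$.
\end{proof}

\section{Remarks on the Gauss-Green Formula}\label{sec:GG}

The Gauss-Green formula on almost every open set \cite[Theorem 3.3]{CIT} is
part of the original proof of Theorem \ref{thm:main}. We have not needed it,
but it too can be obtained without disintegration.

Let $\FF\in\DM(\Omega)$, and let $\phi\in W^{1,\infty}(\Omega)$ be identified
with its continuous representative. If $\psi\in C^1_{\rm c}(\Omega)$ with
$|\psi|\le1$, and $\phi_\delta$ are the mollifications of $\phi$, then
\begin{align*}
\Big|\int\phi\,\nabla\psi\cdot\dd\FF\Big|
&=\lim_{\delta\to0}\Big|\int\psi\phi_\delta\,\dd(\dv\FF)
+\int\psi\,\nabla\phi_\delta\cdot\dd\FF\Big|\\
&\le\|\phi\|_\infty|\dv\FF|(\Omega)+\|\nabla\phi\|_\infty|\FF|(\Omega).
\end{align*}
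So $\phi\FF\in\DM(\Omega)$. Following \cite{S09,CIT}, we extend
\eqref{eq:trace} to such $\phi$ by setting
$\langle\FF\cdot\nu,\phi\rangle_{\partial U}:=-\dv(\phi\FF)(U)$.

\begin{theorem}[{\cite[Theorem 3.3]{CIT}}]
Let $\FF\in\DM(\Omega)$, let $U\Subset\Omega$ be open, and set
$U^t=\{x\in U:\dist(x,\partial U)>t\}$. There is a Lebesgue null set
$\mathcal N$ such that, for $t\in(0,\infty)\setminus\mathcal N$, the normal
trace on $\partial U^t$ is a measure and
\[
\langle\FF\cdot\nu,\phi\rangle_{\partial U^t}
=\int_{\partial U^t}\phi\,\dd(\FF\cdot\nu)_{\partial U^t}
\qquad\text{for every }\phi\in W^{1,\infty}(\Omega).
\]
As $t\searrow0$ outside $\mathcal N$, these integrals converge to
$\langle\FF\cdot\nu,\phi\rangle_{\partial U}$.
\end{theorem}

\begin{proof}
Take $\mu=|\FF|$ and $\mathcal N=\{t>0:U^t\notin\Om\}$. This set is null by
Lemma \ref{lem:exhaust}(i) with $g=\dist(\cdot,U^{\rm c})$. For
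$t\notin\mathcal N$, apply Lemma \ref{lem:trace} to $U^t$, and let $\eta_k$ be
the cutoffs from its proof. The measures $\nabla\eta_k\cdot\FF$ are
concentrated on $\overline U$ and have bounded total variation. By
\eqref{eq:cutoff}, they converge to $(\FF\cdot\nu)_{\partial U^t}$ against
$C^1_{\rm c}(\Omega)$, and hence against every continuous function on $\Omega$.
Therefore
\[
\int\phi\,\dd(\FF\cdot\nu)_{\partial U^t}
=\lim_{k\to\infty}\int\nabla\eta_k\cdot\dd(\phi\FF)
=-\lim_{k\to\infty}\int\eta_k\,\dd(\dv(\phi\FF))=-\dv(\phi\FF)(U^t).
\]
The last claim follows because $U^t$ increases to $U$ as $t\searrow0$.
\end{proof}

\end{document}
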